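\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\bip}{bip}

\begin{document}

\title{\large Real Realizations of Laman Graphs on the Sphere via Tropical Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We show that if a Laman graph arises from a quadrangulation by adding one diagonal, then all of its complex realizations on the sphere can be real, and their number equals the multihomogeneous Bézout bound. The proof degenerates the realization problem to a collection of transversal intersections of tropical linear spaces. Applying the result to square grids, we obtain Laman graphs on $n$ vertices with $(16/\sqrt{27}-o(1))^n$ real spherical realizations, which raises the base of the known lower bound from $2.519$ to $3.079$. It follows that the maximal number of real realizations grows exponentially faster on the sphere than in the plane.
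\end{abstract}

\section{Introduction}

A classical theorem of Pollaczek-Geiringer \cite{PG27} and Laman \cite{Lam70} characterizes the graphs that are minimally rigid in the plane. The same graphs, now called Laman graphs, are minimally rigid on the sphere. In either geometry a Laman graph with generic edge lengths has finitely many realizations up to motions. The number of complex realizations depends only on the graph, whereas the number of real ones also depends on the lengths. Borcea and Streinu \cite{BS04} studied how large the real number can be for a graph on $n$ vertices. Their problem has led to two lines of research.

The first concerns complex realizations. These can be counted by recursions, which come from tropical geometry in the plane \cite{CGG18,CDG25} and from moduli of marked rational curves on the sphere \cite{GGS20}. No graph has fewer complex realizations on the sphere than in the plane \cite{DG24}. In both geometries the number is at most a multihomogeneous Bézout number, which counts orientations of the graph \cite{BES20} and is $O(3.465^n)$ \cite{BET23}. The computations of Bartzos, Emiris, and Schicho \cite{BES20} suggested that on the sphere this Bézout bound is exact for planar graphs.

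The second line concerns real realizations, about which less is known. The usual method is to search numerically for good lengths on a small graph and then to glue copies of it. The best lower bounds we know of were found in this way by Bartzos, Emiris, Legerský, and Tsigaridas \cite{BELT21}. They are $\Omega(2.378^n)$ in the plane, $\Omega(2.519^n)$ on the sphere, and $\Omega(2.655^n)$ for minimally rigid graphs in $\R^3$. For small $n$ the sphere admits more real realizations than the plane, but these bounds do not tell whether the two exponential growth rates differ.

Our aim is to prove that they do. We determine the maximal number of real spherical realizations for every Laman graph that consists of a quadrangulation and a diagonal of one face. It equals the complex number, and both equal the Bézout bound (Theorem \ref{thm:main}). For square grids this gives $(16/\sqrt{27}-o(1))^n$ real realizations, where $16/\sqrt{27}=3.079\ldots$ (Theorem \ref{thm:growth}). For large $n$ this is exponentially more than any Laman graph has in the plane, even over $\C$ (Corollary \ref{cor:separation}). We also show that the Bézout bound is not exact for all planar Laman graphs. We do not determine the growth rate on the sphere, which we can only place between $3.079$ and $3.465$.

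The proof makes all edges of the quadrangulation nearly right angles. The two color classes can then gather near two orthogonal axes, and each vertex can choose either end of its axis. Right angles and antipodal vertices are used in a similar way in \cite{GGLS21} to construct flexible frameworks. For each choice of ends, the limit equations describe the critical points of a product of powers of linear forms. If the exponents are positive, these points are real by a theorem of Varchenko \cite{Var95}; in our situation they are the fixed-energy harmonic functions of Abrams and Kenyon \cite{AK17}. However, moving a vertex to its antipode changes the signs of exponents, and we need reality for all choices at once. This is where tropical geometry enters. Generic tropical critical points have multiplicity one, as in the work of Ardila-Mantilla, Eur, and Penaguiao \cite{AEP24}, and a solution that is alone above its tropicalization is real regardless of signs, as in Sturmfels's patchworking of sparse systems \cite{Stu94}.

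Section \ref{sec:prelim} collects what we need about realization numbers, quadrangulations, and valued fields. In Section \ref{sec:degeneration} we construct the degeneration and bound the number of complex solutions of the limit equations from below. In Section \ref{sec:real} we prove a general uniqueness statement for lifts of tropical intersection points and deduce the main theorem. Section \ref{sec:applications} contains the asymptotic bounds, the comparison with the plane, and the planar graph for which the Bézout bound is not exact.

\section{Preliminaries}
\label{sec:prelim}

We begin with some terminology. A tuple of elements of a field of characteristic $0$ is \emph{generic} if its entries are algebraically independent over $\Q$. A solution of a square system of equations is \emph{regular} if the Jacobian is invertible there. Products and quotients of vectors are taken coordinatewise, and $\mathbf 1$ is the vector with all entries equal to $1$.

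Let $\mu$ be a polynomial map with rational coefficients between affine spaces of the same dimension. Over any algebraically closed field of characteristic $0$, the fiber of $\mu$ over a generic point consists of $\deg\mu$ points, all of them regular. Since regular solutions persist under perturbation, no complex fiber has more than $\deg\mu$ regular points.

\subsection{Realization Numbers}
\label{sub:realizations}

A \emph{Laman graph} is a simple graph $G$ with $n\geq 3$ vertices and $2n-3$ edges in which any $k\geq2$ vertices span at most $2k-3$ edges. Let $S=\{p\in\C^3\mid\langle p,p\rangle=1\}$, where $\langle\cdot,\cdot\rangle$ is the standard bilinear form. Given a number $\lambda_{uv}$ for each edge, a \emph{spherical realization} of $G$ is a family of points $p_v\in S$ with $\langle p_u,p_v\rangle=\lambda_{uv}$ for all edges $uv$. We count realizations modulo rotations, so that a triangle has two of them.

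Fix an edge $st$ with $\lambda_{st}\neq\pm1$. The group $\SO_3(\C)$ acts simply transitively on the admissible pairs $(p_s,p_t)$. After one such pair has been chosen, the classes of realizations are therefore the solutions of the \emph{pinned system}, which consists of the remaining $2n-4$ equations on $S^{n-2}$. The same holds over $\R$ if $|\lambda_{st}|<1$.

For generic $\lambda$ all solutions are regular, and their number $c_S(G)$ does not depend on $\lambda$. We write $r_S(G)$ for the largest number of real solutions that occurs for a generic real $\lambda$. Clearly $r_S(G)\leq c_S(G)$. By the implicit function theorem, $r_S(G)$ is at least the number of regular real solutions for any real $\lambda$, generic or not.

The numbers $r_P(G)\leq c_P(G)$ of realizations in the plane are defined in the same way. In the coordinates $z=x+iy$ and $w=x-iy$ the equations are $(z_u-z_v)(w_u-w_v)=\lambda_{uv}$, and over $\C$ we can pin the edge $st$ by requiring $z_s=w_s=0$, $z_t=1$, and $w_t=\lambda_{st}$. We denote by $r_S(n)$, $r_P(n)$, and $c_P(n)$ the respective maxima over all Laman graphs on $n$ vertices.

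A \emph{$2$-orientation} of $G-st$ is an orientation in which $s$ and $t$ have outdegree $0$ and all other vertices have outdegree $2$. Let $\Bez(G,st)$ be $2^{n-2}$ times the number of $2$-orientations. The bound of \cite{BES20} states that
\begin{equation}
\label{eq:bezout}
c_S(G)\leq\Bez(G,st).
\end{equation}
Indeed, let $h_v$ be the hyperplane classes of $(\mathbb P^3)^{n-2}$ and put $h_s=h_t=0$. The Bézout number of the pinned system is the coefficient of $\prod_{v\neq s,t}h_v^3$ in $\prod_{v\neq s,t}2h_v\prod_{uv\neq st}(h_u+h_v)$, and this is $\Bez(G,st)$.

\subsection{Quadrangulations}
\label{sub:quadrangulations}

A \emph{quadrangulation} is a simple plane graph $Q=(V,E)$ in which every face, including the outer one, is bounded by a $4$-cycle. If $|V|=n$, then $|E|=2n-4$, and the set $F$ of inner faces has $n-3$ elements. The graph is bipartite, and we color its vertices black and white. Let $s,b_0,t,b_1$ be the corners of the outer face, with $s$ and $t$ black. We put $G_Q=Q+st$. Any $k\geq3$ vertices of $Q$ span at most $2k-4$ edges, so $G_Q$ is a Laman graph.

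For every $f\in F$ we label the corners in counterclockwise order as $a_f,b_f,a'_f,b'_f$, with $a_f$ black. The \emph{black graph} $M$ has the black vertices as its vertices and one edge from $a_f$ to $a'_f$ for every $f\in F$. It may have parallel edges. Adding an edge $st$ in the outer face gives a connected plane graph $M^+$ whose faces correspond to the white vertices of $Q$. The added edge is not a bridge because $b_0\neq b_1$, so $M$ is connected too.

A vector $(w_f)_{f\in F}$ is an \emph{$st$-flow} if, regarded as a flow along the edges of $M$, it is conserved at every vertex other than $s$ and $t$. Such a vector extends uniquely to a circulation on $M^+$, and the circulations of a connected plane graph are the differences of potentials on its faces. This gives the following fact.

\begin{lemma}
\label{lem:duality}
A vector $w$ is an $st$-flow if and only if there is a function $y$ on the white vertices with $w_f=y_{b'_f}-y_{b_f}$ for all $f\in F$. The function $y$ is unique up to an additive constant.
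\end{lemma}

A \emph{bipolar orientation} of $M$ is an acyclic orientation in which $s$ is the only source and $t$ is the only sink. We denote their number by $\bip(Q)$. By a theorem of de Fraysseix, Ossona de Mendez, and Rosenstiehl \cite{FOR95}, the bipolar orientations of $M$ are in bijection with the $2$-orientations of $Q$. Hence
\begin{equation}
\label{eq:bipolar}
\Bez(G_Q,st)=2^{n-2}\bip(Q).
\end{equation}

\subsection{Tropicalization}
\label{sub:tropicalization}

Let $K=\C((q^{\R}))$ be the field of generalized power series in a variable $q$, and let $\nu$ be the valuation that assigns to a series its least exponent. We write $\mathfrak m$ for the maximal ideal of the valuation ring. The field $K$ is algebraically closed, and its residue field is $\C$. Conjugating the coefficients is an automorphism of $K$ that preserves $\nu$. Its fixed field $K_\R=\R((q^\R))$ is real closed. By the Tarski--Seidenberg principle, a system of polynomial equations and inequations over $\Q$ that is solvable in $K_\R$ is also solvable in $\R$.

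The \emph{tropicalization} of a vector $z$ with entries in $K^*$ is the real vector $\trop(z)=(\nu(z_f))_f$. We will use two elementary facts. Elements of $K^*$ with distinct valuations are linearly independent over $\C$. Elements whose valuations are linearly independent over $\Q$ are even algebraically independent over $\C$, since distinct monomials in them have distinct valuations.

\section{Quadrangulations and their Limit Equations}
\label{sec:degeneration}

Throughout this section $Q$ is a quadrangulation with $n$ vertices. We degenerate the pinned system of $G_Q$ to $2^{n-2}$ fibers of a single polynomial map, and then show that this map has degree at least $\bip(Q)$.

\subsection{Degenerating to Right Angles}

\begin{construction}
\label{con:charts}
Give every black vertex $a$ two coordinates $(\alpha_a,x_a)$ and every white vertex $b$ two coordinates $(\beta_b,y_b)$. We fix
\begin{equation*}
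(\alpha_s,x_s)=(0,0),\qquad(\alpha_t,x_t)=(0,1)
\end{equation*}
and regard the other $2n-4$ coordinates as variables. The \emph{limit map} of $Q$ is
\begin{equation*}
\mu(\alpha,\beta,x,y)=(\alpha_a+\beta_b+x_ay_b)_{ab\in E}.
\end{equation*}
A \emph{sign vector} is an element $\sigma\in\{\pm1\}^V$ with $\sigma_s=\sigma_t=1$. It acts on vectors $c$ indexed by $E$ via $(\sigma c)_{ab}=\sigma_a\sigma_bc_{ab}$. For a sign vector $\sigma$, real values of the coordinates, and a small $\varepsilon>0$, we define points of the real sphere by
\begin{alignat*}{2}
p_a&=\sigma_a\,(\rho_a,\ \varepsilon x_a,\ \varepsilon^2\alpha_a),&\qquad\rho_a&=\sqrt{1-\varepsilon^2x_a^2-\varepsilon^4\alpha_a^2},\\
p_b&=\sigma_b\,(\varepsilon^2\beta_b,\ \varepsilon y_b,\ \rho_b),&\rho_b&=\sqrt{1-\varepsilon^2y_b^2-\varepsilon^4\beta_b^2}.
\end{alignat*}
The points $p_s$ and $p_t$ depend only on $\varepsilon$, and $\langle p_s,p_t\rangle=\sqrt{1-\varepsilon^2}$.
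\end{construction}

\begin{proposition}
\label{prop:lifting}
Let $c\in\R^E$, and suppose that $\mu^{-1}(\sigma c)$ contains at least $N$ regular real points for every sign vector $\sigma$. Then $r_S(G_Q)\geq2^{n-2}N$.
\end{proposition}

\begin{proof}
Put $\lambda_{st}=\sqrt{1-\varepsilon^2}$ and $\lambda_{ab}=\varepsilon^2c_{ab}$ for $ab\in E$, and pin $s$ and $t$ as in Construction \ref{con:charts}. In the coordinates belonging to $\sigma$, the equation $\langle p_a,p_b\rangle=\lambda_{ab}$ becomes
\begin{equation*}
\alpha_a\rho_b+\beta_b\rho_a+x_ay_b=\sigma_a\sigma_bc_{ab}
\end{equation*}
after division by $\sigma_a\sigma_b\varepsilon^2$. These equations are analytic in $\varepsilon$ near $0$, and for $\varepsilon=0$ they read $\mu=\sigma c$. By the implicit function theorem they have at least $N$ regular real solutions for all small $\varepsilon$. There are finitely many sign vectors, so one $\varepsilon>0$ works for all of them.

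For this $\varepsilon$, our coordinates are charts on open hemispheres. Hence each $\sigma$ yields $N$ distinct regular real solutions of the pinned system. Different sign vectors yield different solutions, because $\sigma_a$ is the sign of the first entry of $p_a$ and $\sigma_b$ is the sign of the last entry of $p_b$.
\end{proof}

\subsection{Eliminating the Linear Variables}

The variables $\alpha$ and $\beta$ occur linearly in $\mu$. Since the faces of $Q$ are quadrilaterals, the equations that remain after eliminating them factor. For $f\in F$ we write
\begin{equation*}
z_f=x_{a'_f}-x_{a_f},\qquad w_f=y_{b'_f}-y_{b_f}.
\end{equation*}
For a vector $c$ indexed by $E$ we put
\begin{equation*}
\partial_fc=c_{a_fb_f}-c_{a'_fb_f}+c_{a'_fb'_f}-c_{a_fb'_f},\qquad\partial_0c=c_{tb_0}-c_{sb_0}.
\end{equation*}

\begin{lemma}
\label{lem:elimination}
The linear forms $\partial_0$ and $\partial_f$, for $f\in F$, are independent. Over any field of characteristic $0$, forgetting $\alpha$ and $\beta$ is a bijection from $\mu^{-1}(c)$ to the set of solutions of
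\begin{equation}
\label{eq:reduced}
z_fw_f=\partial_fc\quad(f\in F),\qquad y_{b_0}=\partial_0c.
\end{equation}
Under this bijection regular points correspond to regular solutions.
\end{lemma}

\begin{proof}
Direct all edges of $Q$ from black to white. Then $\partial_f$ is the signed sum along the boundary of $f$, and $\partial_0$ is the signed sum along a path from $t$ to $s$. The boundaries of the inner faces form a basis of the cycle space, and the path is not a cycle. So the $n-2$ forms are independent, and their common kernel has dimension $n-2$.

The linear map $(\alpha,\beta)\mapsto(\alpha_a+\beta_b)_{ab}$ is injective, because $Q$ is connected and $\alpha_s=0$. Its image has dimension $n-2$ and, since $\alpha_t=\alpha_s$, is contained in the common kernel. Hence it equals that kernel. For given $(x,y)$, the equation $\mu=c$ can therefore be solved for $(\alpha,\beta)$ if and only if all our forms agree on $c$ and on $(x_ay_b)_{ab}$, and the solution is then unique. On the latter vector $\partial_f$ takes the value $z_fw_f$ and $\partial_0$ takes the value $y_{b_0}$. This proves the bijection. The same argument, applied to the linearized equations, identifies the kernels of the two Jacobians.
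\end{proof}

\subsection{The Degree of the Limit Map}

The following argument is Varchenko's \cite{Var95}, in the form used for graphs in \cite{AK17}.

\begin{proposition}
\label{prop:degree}
We have $\deg\mu\geq\bip(Q)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:elimination} there is a real vector $c$ with $\partial_0c=0$ and $\partial_fc=1$ for all $f\in F$, and it suffices to find $\bip(Q)$ regular solutions of \eqref{eq:reduced} for this $c$. Consider the function
\begin{equation*}
\Phi(x)=\sum_{f\in F}\log|z_f|.
\end{equation*}
A real point $x$ at which no $z_f$ vanishes is critical for $\Phi$ if and only if $(1/z_f)_f$ is an $st$-flow. By Lemma \ref{lem:duality}, every critical point extends uniquely to a solution $(x,y)$ of \eqref{eq:reduced}.

Fix a bipolar orientation of $M$, and let $U$ be the set of real $x$ that increase strictly along every edge. This set is open and convex. It is nonempty, because the orientation has a linear extension that begins with $s$ and ends with $t$. It is bounded, because every vertex lies on a directed path from $s$ to $t$. The function $\Phi$ tends to $-\infty$ at the boundary of $U$, so it has a maximum in $U$. Different orientations give disjoint sets $U$, and we obtain $\bip(Q)$ solutions.

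It remains to check that these are regular. Let $(\dot x,\dot y)$ be in the kernel of the Jacobian, and let $\dot z$ and $\dot w$ be the corresponding differences. Then $\dot w_f=-\dot z_f/z_f^2$. Since $\dot w$ is an $st$-flow and $\dot x_s=\dot x_t=0$, we have $\sum_f\dot z_f\dot w_f=0$. It follows that $\dot z=\dot w=0$. Now $\dot x=0$ because $M$ is connected, and $\dot y=0$ by Lemma \ref{lem:duality} because $\dot y_{b_0}=0$.
\end{proof}

\section{Relating Real and Tropical Intersections}
\label{sec:real}

To apply Proposition \ref{prop:lifting} we need a single $c$ for which all fibers $\mu^{-1}(\sigma c)$ are real. We cannot make the numbers $\partial_f(\sigma c)$ positive for all $\sigma$, since their average over $\sigma$ is zero. We will control their valuations instead. The argument works in the following general setting. We are given
\begin{itemize}
\item a finite set $F$,
\item two linear subspaces $L,L'\subseteq K^F$ that are defined over $\C$ and satisfy $\dim L+\dim L'\leq|F|+1$, and
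\item a vector $k\in(K^*)^F$ whose entries have valuations that are linearly independent over $\Q$.
\end{itemize}
We consider the pairs $(z,w)\in L\times L'$ with $zw=k$. Geometrically, they are the points in which $L$ meets a torus translate of the coordinatewise inverse of $L'$. We will see that the two tropicalizations meet transversally and that each tropical intersection point has at most one lift up to scaling. This can also be deduced from the lifting theorems of \cite{OP13}, but there is a short direct proof.

For $z\in(K^*)^F$, let $\mathfrak U(z)\subseteq\Q^F$ be the space of vectors that are constant on the level sets of $\trop(z)$. Its dimension is the number of distinct entries of $\trop(z)$. The case of equality in the next lemma is that of a point in the interior of a maximal cone of the tropicalization of $L$, with its fine fan structure.

\begin{lemma}
\label{lem:linear}
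Let $z\in L\cap(K^*)^F$. Then $\dim\mathfrak U(z)\leq\dim L$. Suppose that equality holds, and let $r\in K^F$ be a vector with $rz\in L$ whose entries lie in the valuation ring. Then the reduction of $r$ modulo $\mathfrak m$ lies in $\mathfrak U(z)\otimes\C$.
\end{lemma}

\begin{proof}
Choose representatives $f_1,\dots,f_d$ of the level sets, with $\nu(z_{f_1})<\dots<\nu(z_{f_d})$. The elements $z_{f_i}$ are linearly independent over $\C$. As $L$ is defined over $\C$, the coordinates $f_1,\dots,f_d$ are independent linear forms on $L$. This shows that $d\leq\dim L$.

If equality holds, then there are $m_{fi}\in\C$ such that $v_f=\sum_im_{fi}v_{f_i}$ for all $v\in L$ and $f\in F$. Suppose that $f$ lies in the level set of $f_j$. Taking $v=z$ and comparing valuations, we see that $m_{fi}=0$ for $i<j$. Consequently $m_{fi}z_{f_i}/z_f$ is congruent modulo $\mathfrak m$ to $1$ if $i=j$, and to $0$ otherwise. Taking $v=rz$ now gives
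\begin{equation*}
r_f=\sum_{i=1}^d\frac{m_{fi}z_{f_i}}{z_f}\,r_{f_i}\equiv r_{f_j}\pmod{\mathfrak m}.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}
\label{prop:unique}
Let $(z,w)$ and $(z',w')$ be points of $L\times L'$ with $zw=z'w'=k$ and $\trop(z)=\trop(z')$. Then $(z',w')=(\theta z,\theta^{-1}w)$ for some $\theta\in K^*$.
\end{proposition}

\begin{proof}
We also have $\trop(w)=\trop(w')$. Put $\mathfrak U=\mathfrak U(z)$ and $\mathfrak U'=\mathfrak U(w')$. The vector $\trop(k)=\trop(z)+\trop(w')$ lies in $(\mathfrak U+\mathfrak U')\otimes\R$. By assumption it lies in no rational hyperplane, so $\mathfrak U+\mathfrak U'=\Q^F$. Both summands contain $\mathbf 1$, and Lemma \ref{lem:linear} gives
\begin{equation*}
|F|+1\leq|F|+\dim(\mathfrak U\cap\mathfrak U')=\dim\mathfrak U+\dim\mathfrak U'\leq\dim L+\dim L'\leq|F|+1.
\end{equation*}
Hence $\mathfrak U\cap\mathfrak U'=\Q\mathbf 1$, and the case of equality in Lemma \ref{lem:linear} holds both for $z\in L$ and for $w'\in L'$.

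Consider the $K$-vector space
\begin{equation*}
R=\{r\in K^F\mid rz\in L\text{ and }rw'\in L'\},
\end{equation*}
which contains $\mathbf 1$. If $\dim R\geq2$, then $R$ contains a nonzero vector with a vanishing entry. We scale it so that the least valuation of its entries is $0$. Its reduction is then a nonconstant vector. By Lemma \ref{lem:linear} this reduction lies in $(\mathfrak U\cap\mathfrak U')\otimes\C=\C\mathbf 1$, a contradiction. Thus $R=K\mathbf 1$. The claim follows because the vector $z'/z=w/w'$ belongs to $R$.
\end{proof}

We now return to quadrangulations and prove our main result.

\begin{theorem}
\label{thm:main}
For every quadrangulation $Q$ with $n$ vertices we have
\begin{equation*}
r_S(G_Q)=c_S(G_Q)=\Bez(G_Q,st)=2^{n-2}\bip(Q).
\end{equation*}
In particular, there are generic edge lengths for which all spherical realizations of $G_Q$ are real.
\end{theorem}

\begin{proof}
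By \eqref{eq:bezout} and \eqref{eq:bipolar} it suffices to show that $r_S(G_Q)\geq2^{n-2}\bip(Q)$.

Choose a spanning tree of the dual graph of $Q$, rooted at the outer face. For $f\in F$ let $e(f)\in E$ be the edge dual to the tree edge from $f$ to its parent. Choose real numbers $(\gamma_e)_{e\in E}$ that are linearly independent over $\Q$, such that $\gamma_{e(f)}$ differs from the depth of $f$ in the tree by less than $1/3$, and $\gamma_e>n$ for all other edges. Define $c\in K_\R^E$ by $c_e=q^{\gamma_e}$.

Let $\sigma$ be a sign vector and put $k_f=\partial_f(\sigma c)$. A side of $f$ other than $e(f)$ is either not dual to a tree edge, or is of the form $e(f')$ for a child $f'$ of $f$. Therefore $\nu(k_f)=\gamma_{e(f)}$. As the edges $e(f)$ are distinct, these valuations are linearly independent over $\Q$. Let $L\subseteq K^F$ consist of the vectors $(x_{a'_f}-x_{a_f})_f$, where $x$ runs through all functions on the black vertices, and define $L'$ in the same way using the white vertices. Constant functions give the zero vector, so
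\begin{equation*}
\dim L+\dim L'\leq n-2=|F|+1.
\end{equation*}
We are thus in the setting of Proposition \ref{prop:unique}.

The vector $\sigma c$ is generic. By Proposition \ref{prop:degree}, its fiber under $\mu$ has at least $\bip(Q)$ points over $K$, all of them regular. Let $(\alpha,\beta,x,y)$ be one of them. Its conjugate lies in the same fiber, so Lemma \ref{lem:elimination} gives $zw=\bar z\bar w=k$. Conjugation preserves valuations, and hence $(\bar z,\bar w)=(\theta z,\theta^{-1}w)$ for some $\theta\in K^*$ by Proposition \ref{prop:unique}. Since $M$ is connected and $x_s=0$, we obtain $\bar x=\theta x$, and then $x_t=1$ forces $\theta=1$. So $\bar x=x$ and $\bar w=w$. Because $y_{b_0}=\partial_0(\sigma c)$ lies in $K_\R$, Lemma \ref{lem:duality} shows that $\bar y=y$. Finally, $\alpha$ and $\beta$ are determined by $x$ and $y$, so they are fixed by conjugation as well.

We have found a vector $c$ over $K_\R$ such that each of the finitely many fibers $\mu^{-1}(\sigma c)$ contains $\bip(Q)$ distinct regular points over $K_\R$. This condition is a system of equations and inequations over $\Q$ in $c$ and the points. By the Tarski--Seidenberg principle it can be satisfied over $\R$. Proposition \ref{prop:lifting} now finishes the proof.
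\end{proof}

\begin{example}
Let $Q$ be the graph of the cube. Its black graph is $K_4$ with the edge $st$ removed. In a bipolar orientation only the direction of the edge opposite to $st$ is free, so $\bip(Q)=2$. The cube with one face diagonal therefore has $2^6\cdot2=128$ spherical realizations, and all of them can be real.
\end{example}

\section{Applications}
\label{sec:applications}

Theorem \ref{thm:main} turns lower bounds for the number of $2$-orientations into lower bounds for the number of real realizations. We first carry this out for square grids. We then compare the result with the plane, and finally show that the Bézout bound need not be exact for other planar Laman graphs.

\subsection{Square Grids}
\label{sub:grids}

The $2$-orientations of a square grid are configurations of square ice. Felsner and Zickfeld \cite{FZ08} used this to find quadrangulations with many $2$-orientations. We give a version of their argument that yields the exact constant we need. It rests on Lieb's theorem \cite{Lie67}: if $Z_{m,m'}$ is the number of Eulerian orientations of the $m\times m'$ toroidal grid, with $m$ and $m'$ even, then
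\begin{equation*}
\lim_{m\to\infty}\lim_{m'\to\infty}Z_{m,m'}^{1/(mm')}=W,\qquad\text{where }W=(4/3)^{3/2}.
\end{equation*}

Let $\Gamma_m=\{0,\dots,m\}^2$. A \emph{height function} is a map $h\colon\Gamma_m\to\Z$ with $h(i,j)\equiv i+j\pmod2$ whose values at adjacent points differ by $1$. It is \emph{flat} if its values on the boundary lie in $\{0,1\}$. Given a height function, we cross every unit segment of $\Gamma_m$ by an arrow that has the larger value on its left. Then exactly two arrows leave each unit square. Conversely, every system of arrows with this property comes from a unique height function with $h(0,0)=0$.

\begin{lemma}
\label{lem:ice}
Let $k\geq1$ and $m=(k+2)^2$. Then $\Gamma_m$ has at least $W^{k^4}2^{-4k^3}$ flat height functions.
\end{lemma}

\begin{proof}
Let $H_k$ be the number of height functions on $\Gamma_k$ with $h(0,0)=0$. A toroidal grid whose side lengths are multiples of $2k$ can be cut into $k\times k$ blocks, and an Eulerian orientation has at most $H_k$ possible restrictions to each block. So Lieb's theorem implies $H_k\geq W^{k^2}$. These height functions have at most $2^{4k}$ different restrictions to the boundary. Hence there is a set $\mathcal H$ of at least $W^{k^2}2^{-4k}$ of them that agree on the boundary.

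Cover $\Gamma_{k^2}$ by $k^2$ copies of $\Gamma_k$ such that adjacent copies are mirror images in their common side. On each copy we can choose an element of $\mathcal H$ independently. This gives $|\mathcal H|^{k^2}$ height functions on $\Gamma_{k^2}$, all bounded by $2k$ in absolute value.

Move $\Gamma_{k^2}$ to the center of $\Gamma_m$, at distance $2k+2$ from the boundary, and prescribe the flat values on that boundary. Each of the resulting partial functions $h$ has the correct parity and is $1$-Lipschitz for the norm $\|\cdot\|_1$. Therefore $v\mapsto\min_u\bigl(h(u)+\|u-v\|_1\bigr)$ extends it to a flat height function on $\Gamma_m$.
\end{proof}

\begin{construction}
\label{con:grid}
For $m\geq2$ we define a quadrangulation $Q_m$ with $m^2+4$ vertices. Place a vertex at the center of each unit square of $\Gamma_m$, and join the centers of adjacent squares. A center is black if the lower left corner $(i,j)$ of its square has even sum $i+j$, and white otherwise. Surround this grid by a $4$-cycle $s,b_0,t,b_1$, with $s$ on the left, $b_0$ below, $t$ on the right, and $b_1$ above. Join $s$ and $t$ to the white vertices of the leftmost and rightmost column, respectively. Join $b_0$ and $b_1$ to the black vertices of the bottom and top row, respectively. All faces of the resulting plane graph are quadrilaterals.
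\end{construction}

\begin{theorem}
\label{thm:growth}
As $n\to\infty$ we have
\begin{equation*}
r_S(n)\geq\left(\frac{16}{\sqrt{27}}-o(1)\right)^n.
\end{equation*}
This bound is achieved by planar Laman graphs all of whose spherical realizations can be real.
\end{theorem}

\begin{proof}
Consider the arrows of a flat height function on $\Gamma_m$. An arrow on the left or right boundary points outward exactly if it belongs to a white square. An arrow on the bottom or top boundary points outward exactly if it belongs to a black square. So the outward arrows correspond to the edges of $Q_m$ between the grid and the outer cycle. We discard the inward arrows on the boundary and direct the outer cycle from $b_0$ and $b_1$ toward $s$ and $t$. The result is a $2$-orientation of $Q_m$, and it determines the height function. By Lemma \ref{lem:ice},
\begin{equation*}
\bip(Q_m)\geq W^{k^4}2^{-4k^3}\qquad\text{for }m=(k+2)^2.
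\end{equation*}

Given a large $n$, let $k$ be maximal with $(k+2)^4+4\leq n$, so that $k^4=n-O(n^{3/4})$. We enlarge $Q_m$ to a quadrangulation $Q$ with $n$ vertices by repeatedly placing a vertex in an inner face and joining it to two opposite corners. Every $2$-orientation extends, with both new edges leaving the new vertex. Theorem \ref{thm:main} now gives
\begin{equation*}
r_S(G_Q)=c_S(G_Q)\geq2^{n-2}W^{k^4}2^{-4k^3}=(2W)^{n-O(n^{3/4})},
\end{equation*}
and $2W=16/\sqrt{27}$.
\end{proof}

\begin{corollary}
There are minimally rigid graphs in $\R^3$ with $n$ vertices and at least $(16/\sqrt{27}-o(1))^n$ real realizations for suitable generic edge lengths.
\end{corollary}

\begin{proof}
Join a new vertex to all vertices of $G_Q$ by edges of length $1$ and place it at the origin. If we pin the triangle that it forms with $s$ and $t$, the realization equations of this cone are equivalent to the pinned spherical system of $G_Q$. Regular real solutions of the latter are therefore infinitesimally rigid realizations of the cone, and they persist when the lengths are perturbed. The cone has the number of edges required for minimal rigidity.
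\end{proof}

\subsection{The Sphere and the Plane}

For the comparison with the plane we need an upper bound with a base below $3.079$, and we include a short proof of one. Its first step adapts the orthogonality relation that Cachazo, He, and Yuan \cite{CHY14} found for solutions of the scattering equations. Its second step is a vertex reduction for partitions into spanning trees, of the kind studied in \cite{PY23}.

\begin{lemma}
\label{lem:plane}
Every Laman graph $G$ with $n$ vertices satisfies $c_P(G)\leq3^{n-2}$.
\end{lemma}

\begin{proof}
Pin an edge $st$, direct the other $2n-4$ edges arbitrarily, and write $z_e$ and $w_e$ for the differences along an edge $e$. Let $I$ be the signed incidence matrix whose rows $I_e$ are indexed by these edges and whose columns are indexed by the vertices other than $s$ and $t$. Let $D(z,w)$ be the square matrix with rows $(I_e/z_e,\ I_e/w_e)$.

Let $(z^i,w^i)$, for $1\leq i\leq c_P(G)$, be the solutions of the pinned system for generic $\lambda$. The matrix $D(z^i,w^i)$ is the Jacobian with rescaled rows, so it is invertible. For $i\neq j$, the equation $z^i_ew^i_e=z^j_ew^j_e$ implies
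\begin{equation*}
\frac{z^j_e-z^i_e}{z^i_e}+\frac{w^j_e-w^i_e}{w^j_e}=0.
\end{equation*}
Thus $(z^j-z^i,w^j-w^i)$ is a nonzero vector in the kernel of $D(z^i,w^j)$. We conclude that the matrix $\bigl(\det D(z^i,w^j)\bigr)_{i,j}$ is diagonal of rank $c_P(G)$.

On the other hand, Laplace expansion gives
\begin{equation*}
\det D(z,w)=\sum_{(T,T')}\pm\prod_{e\in T}z_e^{-1}\prod_{e\in T'}w_e^{-1},
\end{equation*}
where $(T,T')$ runs through the ordered partitions of the edges of the multigraph $G/st$ into two spanning trees. Each term contributes a matrix of rank one. So $c_P(G)$ is at most the number of such partitions.

It remains to show that a multigraph with $m$ vertices has at most $3^{m-1}$ such partitions. This is clear for $m=1$. If $m>1$ and a partition exists, then there are $2m-2$ edges, so some vertex $v$ has degree $2$ or $3$. If $v$ has degree $2$, it is a leaf of both trees, and deleting it halves the number of partitions. If $v$ has degree $3$, then in every partition two of its edges lie in one tree and the third lies in the other. Replace the two edges by a single edge between their other ends, and delete $v$ and the third edge. This gives a partition of one of three multigraphs with $m-1$ vertices, from which the original partition can be recovered. The claim follows by induction.
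\end{proof}

\begin{corollary}
\label{cor:separation}
The maximal number of real realizations of a Laman graph grows exponentially faster on the sphere than in the plane. More precisely,
\begin{equation*}
\frac{r_S(n)}{r_P(n)}\geq\frac{r_S(n)}{c_P(n)}\geq\left(\frac{16}{9\sqrt3}-o(1)\right)^n,\qquad\text{where }\frac{16}{9\sqrt3}>1.026.
\end{equation*}
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:growth} with Lemma \ref{lem:plane}.
\end{proof}

\subsection{The Bézout Bound for Planar Graphs}

Theorem \ref{thm:main} confirms the exactness observed in \cite{BES20} for all graphs $G_Q$. It does not hold for all planar Laman graphs, even if the pinned edge may be chosen freely.

\begin{proposition}
There is a planar Laman graph $G$ with $15$ vertices such that $\Bez(G,e)\geq4\,c_S(G)$ for every edge $e$.
\end{proposition}

\begin{proof}
Let $H$ consist of a triangle $a_1a_2a_3$ and three further vertices $d_i$, where $d_i$ is adjacent to $a_i$ and $a_{i+1}$ and indices are taken modulo $3$. Draw a triangle $u_1u_2u_3$ in the plane, put a copy of $H$ into each of its two faces, and join $d_i$ to $u_i$ in both copies. This defines $G$. The triangle together with one copy of $H$ is a Laman graph, since it consists of two Laman graphs joined by three disjoint edges. The graph $G$ is obtained by gluing two such graphs along a triangle, so it is a Laman graph as well.

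Every edge $e$ lies in one of these two subgraphs, which we call $G'$. For generic $\lambda$, we bound the number of ways to extend a realization of $G'$ to the other copy of $H$. The graph $H$ has $2^4$ realizations modulo rotations, as it is built from an edge by adding four vertices of degree $2$. Quaternions identify $\SO_3(\C)$ with an open subset of $\mathbb P^3$, and each of the three edges $d_iu_i$ imposes a quadratic equation on the rotation. There are only finitely many extensions, so each realization of $H$ can be attached in at most $2^3$ ways. Hence $c_S(G)\leq128\,c_S(G')$.

On the other hand, every $2$-orientation of $G'-e$ extends to $G-e$ in at least $8$ ways: direct the edges $d_iu_i$ toward $u_i$, and orient each of the three triangles $a_ia_{i+1}d_i$ cyclically. Together with \eqref{eq:bezout} this yields
\begin{equation*}
\Bez(G,e)\geq2^6\cdot8\cdot\Bez(G',e)\geq512\,c_S(G')\geq4\,c_S(G).\qedhere
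\end{equation*}
\end{proof}

\section*{Index of Notation}
{\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{@{}lp{.56\textwidth}l@{}}
$c_S$, $r_S$ & complex and maximal real realization number on the sphere & Subsection \ref{sub:realizations}\\
$c_P$, $r_P$ & the same numbers for the plane & Subsection \ref{sub:realizations}\\
$\Bez(G,st)$ & Bézout bound for the pinned edge $st$ & Subsection \ref{sub:realizations}\\
$Q$, $F$, $G_Q$ & quadrangulation, its inner faces, its Laman graph & Subsection \ref{sub:quadrangulations}\\
$M$, $\bip(Q)$ & black graph, number of its bipolar orientations & Subsection \ref{sub:quadrangulations}\\
$K$, $K_\R$, $\nu$ & complex and real generalized power series, valuation & Subsection \ref{sub:tropicalization}\\
$\mu$, $\sigma$ & limit map, sign vector & Construction \ref{con:charts}\\
$\mathfrak U(z)$ & vectors constant on the level sets of $\trop(z)$ & Section \ref{sec:real}\\
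$W$ & Lieb's constant $(4/3)^{3/2}$ & Subsection \ref{sub:grids}\\
$Q_m$ & quadrangulation containing the $m\times m$ grid & Construction \ref{con:grid}
\end{tabular}}

\begin{thebibliography}{BELT21}
\small

\bibitem[AEP24]{AEP24}
F.~Ardila-Mantilla, C.~Eur, and R.~Penaguiao, \emph{The tropical critical points of an affine matroid}, SIAM J. Discrete Math. \textbf{38} (2024).

\bibitem[AK17]{AK17}
A.~Abrams and R.~Kenyon, \emph{Fixed-energy harmonic functions}, Discrete Anal. (2017), Paper No.~18.

\bibitem[BELT21]{BELT21}
E.~Bartzos, I.~Z. Emiris, J.~Legerský, and E.~Tsigaridas, \emph{On the maximal number of real embeddings of minimally rigid graphs in $\R^2$, $\R^3$ and $S^2$}, J. Symbolic Comput. \textbf{102} (2021), 189--208.

\bibitem[BES20]{BES20}
E.~Bartzos, I.~Z. Emiris, and J.~Schicho, \emph{On the multihomogeneous Bézout bound on the number of embeddings of minimally rigid graphs}, Appl. Algebra Engrg. Comm. Comput. \textbf{31} (2020), 325--357.

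\bibitem[BET23]{BET23}
E.~Bartzos, I.~Z. Emiris, and C.~Tzamos, \emph{An asymptotic upper bound for graph embeddings}, Discrete Appl. Math. \textbf{327} (2023), 157--177.

\bibitem[BS04]{BS04}
C.~Borcea and I.~Streinu, \emph{The number of embeddings of minimally rigid graphs}, Discrete Comput. Geom. \textbf{31} (2004), 287--303.

\bibitem[CDG$^+$25]{CDG25}
O.~Clarke, S.~Dewar, D.~Green Tripp, J.~Maxwell, A.~Nixon, Y.~Ren, and B.~Smith, \emph{A tropical approach to rigidity: counting realisations of frameworks}, preprint, 2025.

\bibitem[CGG$^+$18]{CGG18}
J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes, and J.~Schicho, \emph{The number of realizations of a Laman graph}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 94--125.

\bibitem[CHY14]{CHY14}
F.~Cachazo, S.~He, and E.~Y. Yuan, \emph{Scattering equations and Kawai--Lewellen--Tye orthogonality}, Phys. Rev. D \textbf{90} (2014), 065001.

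\bibitem[DG24]{DG24}
S.~Dewar and G.~Grasegger, \emph{The number of realisations of a rigid graph in Euclidean and spherical geometries}, Algebr. Comb. \textbf{7} (2024).

\bibitem[FOR95]{FOR95}
H.~de~Fraysseix, P.~Ossona de~Mendez, and P.~Rosenstiehl, \emph{Bipolar orientations revisited}, Discrete Appl. Math. \textbf{56} (1995), 157--179.

\bibitem[FZ08]{FZ08}
S.~Felsner and F.~Zickfeld, \emph{On the number of planar orientations with prescribed degrees}, Electron. J. Combin. \textbf{15} (2008), R77.

\bibitem[GGLS21]{GGLS21}
M.~Gallet, G.~Grasegger, J.~Legerský, and J.~Schicho, \emph{On the existence of paradoxical motions of generically rigid graphs on the sphere}, SIAM J. Discrete Math. \textbf{35} (2021), 325--361.

\bibitem[GGS20]{GGS20}
M.~Gallet, G.~Grasegger, and J.~Schicho, \emph{Counting realizations of Laman graphs on the sphere}, Electron. J. Combin. \textbf{27} (2020), P2.5.

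\bibitem[Lam70]{Lam70}
G.~Laman, \emph{On graphs and rigidity of plane skeletal structures}, J. Engrg. Math. \textbf{4} (1970), 331--340.

\bibitem[Lie67]{Lie67}
E.~H. Lieb, \emph{Residual entropy of square ice}, Phys. Rev. \textbf{162} (1967), 162--172.

\bibitem[OP13]{OP13}
B.~Osserman and S.~Payne, \emph{Lifting tropical intersections}, Doc. Math. \textbf{18} (2013), 121--175.

\bibitem[PG27]{PG27}
H.~Pollaczek-Geiringer, \emph{Über die Gliederung ebener Fachwerke}, Z. Angew. Math. Mech. \textbf{7} (1927), 58--72.

\bibitem[PY23]{PY23}
E.~Panzer and K.~Yeats, \emph{Feynman symmetries of the Martin and $c_2$ invariants of regular graphs}, 2023, arXiv:2304.05299.

\bibitem[Stu94]{Stu94}
B.~Sturmfels, \emph{On the number of real roots of a sparse polynomial system}, Hamiltonian and Gradient Flows, Algorithms and Control, Fields Inst. Commun., vol.~3, Amer. Math. Soc., 1994, pp.~137--143.

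\bibitem[Var95]{Var95}
A.~Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math. \textbf{97} (1995), 385--401.

\end{thebibliography}

\end{document}
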